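\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\tr}{\operatorname{tr}}

\title{The threshold for the Manickam--Mikl\'os--Singhi property in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for all $2\le k\le n/4$ the threshold for a random $k$-uniform hypergraph on $n$ vertices to have the Manickam--Mikl\'os--Singhi property, with no isolated vertices, is $(k+\log n)/\binom{n-k-1}{k-1}$. This settles, up to an absolute constant factor, the random case of Pokrovskiy's question of which hypergraphs have the property. The threshold was previously known for $k=2$.
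\end{abstract}

\section{Introduction}

We identify a $k$-uniform hypergraph $H$ on $[n]=\{1,\dots,n\}$ with its edge set, a subfamily of the family $[n]^{(k)}$ of all $k$-sets. We write $H_v$ for the set of edges containing $v$, $H[U]$ for the set of edges inside $U$, and $\delta(H)$ for the minimum degree. A \emph{weighting} is a vector $w\in\mathbb{R}^n$. A set $S$ is \emph{non-negative} or \emph{negative} according to the sign of $w(S)=\sum_{v\in S}w_v$. We put $x_+=\max(x,0)$ and $x_-=(-x)_+$. Logarithms are natural, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

Suppose that the total weight is non-negative. How many edges of $H$ are forced to be non-negative? Certainly not more than $\delta(H)$, as we may put $n-1$ on a vertex of minimum degree and $-1$ elsewhere. If $\delta(H)$ edges are always forced, then $H$ has the \emph{MMS property}. This holds trivially when $\delta(H)=0$. By linear programming duality (an observation of Ruci\'nski, see \cite{AHS}), the property says that a perfect fractional matching survives the deletion of any $\delta(H)-1$ edges.

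Manickam, Mikl\'os and Singhi \cite{MM,MS} conjectured that the complete hypergraph has this property for $n\ge4k$. After work including \cite{AHS,P}, the conjecture was proved very recently by Fan and Chen \cite{FC}, by Iarovikova, Kupavskii and Tian \cite{IKT}, and by Wen and Lv \cite{WL}.

The statement is a companion of the Erd\H{o}s--Ko--Rado theorem, in which stars are also extremal. The behaviour of that theorem in the random hypergraph $H^k(n,\rho)$, where each $k$-set is an edge independently with probability $\rho$, has been much studied \cite{BBM,GHO,HK}. Pokrovskiy \cite{P} asked which hypergraphs have the MMS property, and we consider his question for the same model.

\begin{problem}\label{prob}
Let $2\le k=k(n)\le n/4$. For which $\rho$ does $H^k(n,\rho)$ whp have positive minimum degree and the MMS property?
\end{problem}

The closest earlier results known to us are the following.
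\begin{itemize}
\item The random graph has the MMS property whp if $\rho=\omega(\log n/n)$ (D\v{z}avoronok \cite{Dz}).
\item For fixed $k$ dividing $n$ and a sufficiently large polylogarithmic expected degree, $H=H^k(n,\rho)$ whp contains $(1-o(1))\delta(H)$ edge-disjoint perfect matchings (Ferber and Vu \cite{FV}). Each of them contains a non-negative edge.
\item Hypergraphs with equal codegrees have the property if $n>10k^3$ (Huang and Sudakov \cite{HS}).
\item For $n\ge10^{46}k$ there are regular hypergraphs with $O(nk^2)$ edges that have the property (Pokrovskiy \cite{P}).
\end{itemize}

The first result rests on a Hall-type characterisation that is special to graphs. The second gives only an approximate count, and the last two concern highly structured hypergraphs.

One might guess that, as for graphs, it is essentially enough to get rid of isolated vertices. For large $k$ there is a second obstacle. Let $e$ be an edge through a vertex $v$ of minimum degree, put $U=[n]\setminus e$, and suppose that
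\begin{equation}\label{obst}
\mathbf{1}_U\notin\operatorname{span}\{\mathbf{1}_f\colon f\in H[U]\}.
\end{equation}
Then some weighting of $U$ has positive total and vanishes on every edge of $H[U]$. Lower it by a small constant, so that these edges become negative. Give the vertices of $e\setminus\{v\}$ a very large negative weight, and choose $w_v$ to make the total zero. Every edge avoiding $v$ is now negative, and so is $e$. Hence $H$ does not have the MMS property.

\section{Main result}

From now on $H=H^k(n,\rho)$, and
\[
p=\frac kn,\quad m=\rho\binom nk,\quad d=pm,\quad D=\rho\binom{n-k-1}{k-1},\quad q=\frac{\binom{n-k-1}{k-1}}{\binom{n-1}{k-1}}.
\]
Thus $d$ is the expected degree, and $D=qd$ is the expected degree after $k$ vertices have been deleted. We shall prove that the transition in Problem~\ref{prob} takes place when $D$ has order $k+\log n$. We begin with a weaker statement, which loses a constant factor in the number of edges. It will later be applied to the complement of every edge.

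\begin{theorem}\label{weak}
There are absolute constants $C_1,c_1>0$ such that the following holds for $2\le k\le n/2$ and $d\ge C_1(k+\log n)$. With probability at least $1-\eu^{-c_1d}$, every weighting with non-negative total has at least $d/1600$ non-negative edges.
\end{theorem}

Subtracting the mean weight creates no new non-negative edges, so it is enough to consider non-zero weightings with total zero. We call these \emph{balanced}. Let $X$ be a uniformly random $k$-set, and define
\[
\|w\|=\E|w(X)|,\qquad |g|_*=\max\bigl(\|g\|_\infty,\sqrt p\,\|g\|_2\bigr).
\]
The next three lemmas assume $2\le k\le n/2$. The first is an inequality of Rosenthal type; compare \cite{KS}.

\begin{lemma}\label{dual}
If $w$ is balanced and $g\in\mathbb{R}^n$, then $p\langle g,w\rangle\le10\,|g|_*\|w\|$.
\end{lemma}

\begin{proof}
Assume that $|g|_*=1$. Choose distinct vertices $x_1,y_1,\dots,x_k,y_k$ uniformly at random, and put $a_i=w_{x_i}-w_{y_i}$ and $b_i=g_{x_i}-g_{y_i}$. Swapping $x_i$ with $y_i$ preserves the distribution, so Khintchine's inequality gives
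\[
\E\|a\|_2\le\sqrt2\,\E\Bigl|\sum a_i\Bigr|\le2\sqrt2\,\|w\|.
\]
Given $x_i$ and $y_i$, the expectation of $\sum_{j\ne i}b_j^2$ is at most $4(k-1)/(p(n-2))\le4$. So the event $E_i$ that this sum is at most $8$ has conditional probability at least $1/2$. If any $E_i$ occurs, then $\|b\|_2^2\le12$. Since $\E a_ib_i=2\langle g,w\rangle/(n-1)$, we obtain
\[
\frac{k}{n-1}\langle g,w\rangle\le\frac12\E\sum|a_ib_i|\le\E\sum|a_ib_i|\mathbf{1}_{E_i}\le\sqrt{12}\,\E\|a\|_2\le10\|w\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{moment}
Let $w$ be balanced, with $\|w\|=1$ and largest entry $M$. Then $M\le10/p$ and $\E\,w(X)_+^2\le200+10M$.
\end{lemma}

\begin{proof}
For the first claim, take $g$ to be a coordinate vector in Lemma~\ref{dual}.

Let $S=\{v\colon w_v<-10\}$. Taking $g=-\mathbf{1}_S$ gives $p|w(S)|\le10\max(1,\sqrt{p|S|})$. As $|w(S)|>10|S|$ for non-empty $S$, this forces $p|S|<1$, and so $p|w(S)|\le10$. Hence $w'_v=\max(w_v,-10)$ satisfies $0\le\E w'(X)\le10$. Moreover
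\[
p\|w'\|_2^2\le p\langle w',w\rangle\le10\max\bigl(\|w'\|_\infty,\sqrt p\,\|w'\|_2\bigr),
\]
so $\operatorname{Var}w'(X)\le p\|w'\|_2^2\le100+10M$. Finally, $w(X)_+\le|w'(X)|$.
\end{proof}

We now use symmetrisation and contraction, as in Mendelson's small-ball method \cite{Men}. We also need Talagrand's inequality in the form of Klein and Rio \cite{KR}. Let $Z$ be the supremum of a countable family of sums $\sum_ih_i(\xi_i)$, where the $\xi_i$ are independent, the terms are centred and at most $t$ in absolute value, and each sum has variance at most $s^2$. Then
\begin{equation}\label{tal}
\Prob(Z\ge\E Z+x)\le\exp\Bigl(-\frac{x^2}{2s^2+4t\,\E Z+3tx}\Bigr).
\end{equation}
Put $\varphi_t(x)=\min(x_+,t)$.

\begin{lemma}\label{unif}
For every $\zeta\in(0,1)$ there is $C_\zeta$ with the following property. Let $d\ge C_\zeta(k+\log n)$, and fix $\F\subset[n]^{(k)}$ and $0<t\le400/p$. With probability at least $1-\eu^{-\zeta^2d/8000}$, every balanced $w$ with $\|w\|=1$ satisfies
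\[
\sum_{e\in H\cap\F}\varphi_t(w(e))\ge\rho\sum_{e\in\F}\varphi_t(w(e))-\zeta m.
\]
\end{lemma}

\begin{proof}
Let $\xi_e$ be the indicator of $e\in H$, and let $Z=\sup_w\sum_{e\in\F}(\rho-\xi_e)\varphi_t(w(e))$. By continuity, a countable set of $w$ suffices. Take independent random signs $s_e$ and put $g=\sum_{e\in\F}s_e\xi_e\mathbf{1}_e$. Since $\varphi_t$ is $1$-Lipschitz, symmetrisation, the contraction principle \cite[Chapter 4]{LT} and Lemma~\ref{dual} give
\[
\E Z\le2\,\E\sup_w\sum_{e\in\F}s_e\xi_e\varphi_t(w(e))\le2\,\E\sup_w\langle g,w\rangle\le\frac{20}p\,\E|g|_*.
\]
For $|\lambda|\le1$ we have $\E\eu^{\lambda g_v}\le\eu^{d\lambda^2}$, whence $\E\|g\|_\infty\le2\sqrt{d\log2n}$. Also $p\,\E\|g\|_2^2\le kd$. So $\E Z\le\zeta m/2$ if $C_\zeta$ is large. Each sum has variance at most $mt\,\E w(X)_+=mt/2$. Now apply \eqref{tal} with $x=\zeta m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
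We have $x_+-\varphi_t(x)\le x_+^2/4t$. So if $\|w\|=1$ and $t\ge400+20M$, Lemma~\ref{moment} gives $\E\varphi_t(w(X))\ge3/8$. Apply Lemma~\ref{unif} with $\F=[n]^{(k)}$ and $\zeta=1/8$. On the resulting event,
\begin{equation}\label{count}
\text{if }400+20M\le t,\text{ then at least }m/4t\text{ edges are non-negative.}
\end{equation}
For $t=400/p$ the hypothesis always holds, and $m/4t=d/1600$.
\end{proof}

The exact count needs the stronger assumption that $D$, rather than $d$, is large. We can now state the answer to Problem~\ref{prob}.

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ such that the following holds for all $2\le k\le n/4$.
\begin{enumerate}
\item[(i)] If $D\ge C(k+\log n)$, then whp $\delta(H)>0$ and $H$ has the MMS property. In fact, whp for every weighting with non-negative total, either all edges through a vertex of largest weight are non-negative, or at least $\delta(H)+cD$ edges are.
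\item[(ii)] If $D\le c(k+\log n)$, then whp either $\delta(H)=0$ or $H$ does not have the MMS property.
\end{enumerate}
\end{theorem}

In particular, almost all $k$-uniform hypergraphs have the MMS property. On the other hand, for $k\gg\sqrt{n\log n}$ a random hypergraph needs more than polynomially many edges, in contrast with the examples of \cite{P}.

Writing $q=\prod_{i=1}^{k-1}(1-k/(n-i))$, we see that for $p\le1/4$
\begin{equation}\label{q}
q\ge\eu^{-pk/(1-2p)}\ge\eu^{-pk-4p^2k}\ge\eu^{-2pk}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Suppose first that $k\le10\log n$. Then $q=1-o(1)$, so $d\le\frac12\log n$ if $c$ is small. A given vertex is isolated with probability at least $n^{-2/3}$. For two vertices, the probability that both are isolated exceeds the product of the individual probabilities by a factor $\eu^{O(dp)}=1+o(1)$. By Chebyshev's inequality, whp $\delta(H)=0$.

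Now let $k>10\log n$, so that $D\le2ck$, $\rho\le1/2$ and $m=D/(pq)\le n\eu^{k/2}$. We show that whp \eqref{obst} holds for every $e\in H$. Fix a $k$-set $e$, and let $U$ be its complement and $G=H[U]$. Then $\E|G|\le2cn$, so for small $c$ we have $\Prob(|G|>n/20)\le\eu^{-n}$.

As in Odlyzko \cite{Od}, we use the fact that a subspace of dimension $j$ projects injectively onto some $j$ coordinates. If $j\le n/20$, the number of $k$-sets whose indicator vectors lie in such a subspace is therefore at most
\[
\sum_{i\le k}\binom ji\le(4p)^{-k}(1+4p)^j\le3^{-k}\eu^{k/5}\binom{n-k}k=:L.
\]
Let $W(G)$ be the span of $\mathbf{1}_U$ and the indicator vectors of the edges of $G$. If \eqref{obst} fails, then $\mathbf{1}_f\in W(G\setminus\{f\})$ for some $f\in G$. The probability that this happens and $|G|\le n/20$ is at most
\[
\frac\rho{1-\rho}\sum_{f\in U^{(k)}}\Prob\bigl(f\notin G,\ |G|\le n/20-1,\ \mathbf{1}_f\in W(G)\bigr)\le2\rho L\le n3^{-k}\eu^{k/5}.
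\]
Since $G$ is independent of the event $e\in H$, the expected number of edges violating \eqref{obst} is at most $n\eu^{k/2}(\eu^{-n}+n3^{-k}\eu^{k/5})$. This tends to $0$, as $n^2\le\eu^{k/5}$. The construction in the introduction completes the proof.
\end{proof}

For the rest of the paper $p\le1/4$ and $D\ge C(k+\log n)$, where $C$ is large in terms of all other constants. By \eqref{q} we have $m\le nD\eu^k$, so for each constant $c'>0$ that occurs below,
\begin{equation}\label{union}
nm\,\eu^{-c'D}=o(1).
\end{equation}
In particular, by Chernoff's inequality, whp
\begin{equation}\label{deg}
\begin{gathered}
\text{all degrees lie in }[d/2,3d/2],\text{ and for each }v,\\
\text{each edge avoiding }v\text{ is disjoint from at most }2D\text{ members of }H_v.
\end{gathered}
\end{equation}

Our plan is to compare the negative edges through a heaviest vertex with the non-negative edges avoiding it. The complement of a negative edge has positive weight, and so contains many non-negative edges. For the complete hypergraph this step is used by Manickam and Mikl\'os \cite{MM} and by Tyomkyn \cite{Ty}, and it is combined with eigenvalue bounds in \cite{IKT,WL}. We write $\dis(\A,\B)$ for the number of disjoint pairs in $\A\times\B$, and fix
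\[
\alpha=1/1600,\qquad\varepsilon=\alpha/50,\qquad p_0=10^{-9}.
\]

\begin{lemma}\label{dominant}
Let $p\le p_0$. Whp, for every balanced weighting with fewer than $2d$ non-negative edges, a vertex of largest weight lies in at most $\varepsilon d$ negative edges.
\end{lemma}

\begin{proof}
Let $\|w\|=1$, let $w_v=M$ be the largest weight, and put $t_0=1/(320p)$. If $M\le t_0$, then \eqref{count} with $t=1/(8p)$ gives $2d$ non-negative edges. So $M>t_0$.

Let $S$ be a uniformly random $(k-1)$-set avoiding $v$, and let $u$ be a uniformly random vertex outside $S\cup\{v\}$. Then $\E|w(S\cup\{u\})|\le1/(1-p)\le2$. Lemma~\ref{dual} with $g=\operatorname{sign}w$ gives $\sum_i|w_i|\le10n/\sqrt k$, so $\E|w_u|\le10$. Hence
\[
\E\varphi_{t_0}(M+w(S))\ge t_0-\E|w(S)|\ge t_0-12.
\]
Apply Lemma~\ref{unif} to each of the $n$ stars of $[n]^{(k)}$, with $t=t_0$ and $\zeta=\varepsilon/642$. Whp the number of non-negative members of $H_v$ is at least
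\[
\frac{d(t_0-12)-\zeta m}{t_0}=(1-3840p-320\zeta)d.
\]
Whp all degrees are at most $(1+\zeta)d$, and $3840p+321\zeta\le\varepsilon$.
\end{proof}

Next we need the intrinsic matrix Chernoff inequality \cite[Theorem 7.2.1]{Tr}. Let $Q$ be a sum of independent positive semidefinite matrices of norm at most $L$. The inequality states that for $u\ge\|\E Q\|+L$ and $z=\|\E Q\|/u$,
\[
\Prob(\|Q\|\ge u)\le2\,\frac{\tr\E Q}{\|\E Q\|}\,(z\eu^{1-z})^{u/L}.
\]
Consequently, for an absolute constant $c_0>0$,
\begin{equation}\label{mat}
\Prob(\|Q\|\ge u)\le6\,\frac{\tr\E Q}{u}\,\eu^{-c_0u/L}\qquad\text{if }u\ge\max(1.01\|\E Q\|,101L).
\end{equation}

\begin{lemma}\label{spectral}
There is an absolute constant $K$ such that if $k/(n-k)\le\theta\le1$ and $\theta pD\ge K\log(nd)$, then whp all $v$, $\A\subset H_v$ and $\B\subset H\setminus H_v$ satisfy
\[
\dis(\A,\B)\le q|\A||\B|+1.02\,D\sqrt{\theta|\A||\B|}.
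\]
\end{lemma}

\begin{proof}
Fix $v$, and let $\T$ be the family of $k$-sets avoiding $v$. Consider the disjointness matrix whose rows are the $k$-sets containing $v$ and whose columns are the members of $\T$. It has constant row and column sums and density $q$. Its squared singular values are well known to be
\[
\binom{n-k-1-j}{k-1-j}\binom{n-k-j}{k-j},\qquad0\le j\le k-1
\]
(see for instance \cite[(2.6)]{WL}). Let $W$ be obtained by subtracting $q$ from every entry. This removes the value with $j=0$, so $\rho^2\|W\|^2=D^2(k-1)/(n-k-1)\le\theta D^2$.

Let $W'$ consist of the rows in $H_v$. Every row of $W$ has squared length at most $L=D/(p\rho)$. Apply \eqref{mat} to $Q=W'^{\top}W'$ with $u=1.01\theta D^2/\rho$. Here $u/L\ge K\log(nd)$ and $\tr\E Q\le dL\le du$. So for large $K$, with probability at least $1-n^{-2}$, we have $\rho\|W'\|^2\le1.01\theta D^2$.

Condition on such an $H_v$ with $|H_v|\le2d$. Let $W''$ consist of those columns of $W'$ that belong to $H$ and are disjoint from at most $2D$ members of $H_v$. These columns have squared length at most $2D+2dq^2\le4D$. Apply \eqref{mat} to $Q=W''W''^{\top}$ with $L=4D$ and $u=1.03\theta D^2$. Here $\|\E Q\|\le\rho\|W'\|^2$, $\tr\E Q\le2du$ and $u/L\ge\theta pD$. So with probability at least $1-n^{-2}$ we have $\|W''\|\le1.02\sqrt\theta D$.

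By \eqref{deg}, whp $W''$ contains all columns in $H\setminus H_v$. A union bound over $v$ finishes the proof.
\end{proof}

\begin{lemma}\label{expand}
Let $p\le p_0$. Whp $\dis(\A,\B)<\alpha D|\A|$ for all $v$, $\A\subset H_v$ and $\B\subset H\setminus H_v$ with $0<|\A|\le\varepsilon d$ and $|\B|\le2|\A|$.
\end{lemma}

\begin{proof}
Put $\theta=\alpha^2/4$ and $K'=K/\theta$. If $pD\ge K'\log(nd)$, then Lemma~\ref{spectral} gives the bound $(2\varepsilon+1.02\sqrt{2\theta})D|\A|<\alpha D|\A|$.

So assume that $pD<K'\log(nd)$. By \eqref{q} we have $\log d\le\log D+2pD/C$, and hence $pD<2K'\log(nD)$. As $p\ge2/n$, this gives $D\le n^2$ for large $n$. Therefore $pk\le pD/C\le\log n$, and so
\[
p\le\sqrt{(\log n)/n},\qquad q\ge n^{-2},\qquad m\le n^5.
\]
Two random $k$-sets share at least $s$ vertices with probability at most $(\eu pk/s)^s$. So whp any two edges of $H$ share at most $\log^2n$ vertices.

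Fix $v$ and expose $H_v$. We may assume that it has this intersection property and that $|H_v|\le2d$. Fix $\A\subset H_v$ of size $a\le\varepsilon d$, and call a $k$-set avoiding $v$ \emph{heavy} if it is disjoint from at least $\alpha D/4$ members of $\A$. Put
\[
j=\lceil32\alpha^{-1}\log n\rceil\le\alpha D/8,\qquad z=16a/(\alpha d)\le1/\eu.
\]
Any $j$ distinct members of $\A$ cover at least $j(k-1)-j^2\log^2n$ vertices other than $v$. By \eqref{q}, a uniformly random $k$-set avoiding $v$ misses all these vertices with probability at most
\[
\exp\bigl(-pj(k-1)+pj^2\log^2n\bigr)\le(2q)^j.
\]
A heavy set misses at least $(\alpha D/8)^j$ ordered $j$-tuples of distinct members. So the proportion of heavy sets is at most $(2qa)^j/(\alpha D/8)^j=z^j$, and the expected number of heavy edges is at most $n^5z^j\le z^{j/2}$. The probability of having at least $\alpha a/4$ heavy edges is thus at most $z^{j\alpha a/8}$.

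There are at most $(2\eu d/a)^a=(32\eu/\alpha z)^a$ choices of $\A$ of size $a$. Summing over $a\ge1$ gives a total probability of $O(n^{-4})$. Hence whp, for all $v$ and $\A$, fewer than $\alpha a/4$ edges are heavy. By \eqref{deg},
\[
\dis(\A,\B)<2a\cdot\frac{\alpha D}4+\frac{\alpha a}4\cdot2D=\alpha Da.\qedhere
\]
\end{proof}

For $p\ge p_0$ we need a stability statement about the complete hypergraph. We obtain it by following the argument of Iarovikova, Kupavskii and Tian, which has a little room to spare when $k$ is large. We quote three of their results \cite[Theorems 4 and 5, Lemmas 9 and 10]{IKT}.

First, any $n'\ge3k$ reals with non-negative total have at least $\frac{16}{21}\binom{n'-1}{k-1}$ non-negative $k$-sums. For the other two, let $3\le k\le n/4$, let $w$ be balanced with largest entry $w_v$, and scale so that $Y=w(X)$ has $\E Y_+=1$. Put
\[
y=\frac{k(n-k)}{n(n-1)}w_v,\qquad\beta=\Prob(Y<0\mid v\in X),\qquad\sigma=\E(Y_-\mid v\in X).
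\]
If $h>0$ and all weights lie in $[-h/k,h/(n-k)]$, then
\begin{equation}\label{ikt1}
\E Y_+^2\le\Prob(Y\ge0)\,\E Y^2+\frac h{n-1}+\frac{\E Y^2}h.
\end{equation}
Finally, $\sigma\le n/(n-1)-y\beta/p$, and
\begin{equation}\label{ikt2}
\E Y_-^2\le\frac{n(n-1)}{k-1}\Bigl[\frac y{n-k}\Bigl(1+\frac{n-2k}n\sigma\Bigr)+\frac{(n-2)\sigma}{n(n-k-1)}\Bigl(y+\frac{k(n-2)}{n(k-1)}\sigma\Bigr)\Bigr].
\end{equation}

\begin{lemma}\label{stable}
There is $\eta>0$ such that if $n$ is large, $p_0\le p\le1/4$ and $\beta\ge1/20$, then $\Prob(Y\ge0)\ge(1+\eta)p$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples with $n\to\infty$, $\beta\ge1/20$ and $\Prob(Y\ge0)\le p+o(1)$. By Lemma~\ref{moment}, $\E Y^2$ is bounded. We pass to a subsequence along which all bounded quantities converge, and write inequalities between their limits. Put $r=p/(1-p)\le1/3$ and $\gamma=\Prob(Y\ge0\mid v\notin X)$. Since $\Prob(Y\ge0)=p(1-\beta)+(1-p)\gamma$, we have $\gamma\le r\beta$.

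For a $k$-set $S$ avoiding $v$, let $J(S)$ be the indicator of $w(S)\ge0$, and let $F(S)$ be the proportion of $i\in S$ for which $(S\setminus\{i\})\cup\{v\}$ is negative. Under the uniform measure, $\E J=\gamma$ and $\E F=\beta$. Also $FJ=0$, because $w_v$ is largest.

Let $T$ average a function over the $k$-sets disjoint from $S\cup\{v\}$. Then $\langle F,TJ\rangle$ is the probability that a random $k$-set through $v$ is negative and a random $k$-set in its complement is non-negative. By the first quoted result, $\langle F,TJ\rangle\ge\frac{16}{21}r\beta$. The non-trivial eigenvalues of $T$ are the Kneser eigenvalues $(-1)^i\binom ki/\binom{n-k-1}i$, which in the limit lie in $[-r,r^2]$. So with $\tau=r(1-r)/2$, the operator $T+\tau I$ has norm at most $r(1+r)/2$ on functions of mean zero. Hence
\[
\tfrac{16}{21}r\beta\le\langle F,(T+\tau I)J\rangle\le(1+\tau)\beta\gamma+\tfrac12r(1+r)\sqrt{\beta(1-\beta)\gamma(1-\gamma)}.
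\]
Replace $\gamma$ by $r\beta$, divide by $r\beta$, and use $\sqrt{r(1-\beta)(1-r\beta)}\le r(1-\beta)+(1-r\beta)/4$. This gives
\[
\frac{16}{21}\le\frac{1+r}8\bigl(1+4r+(8-9r)\beta\bigr).
\]
For $\beta\le0.446$ the right-hand side is at most $4.568/6<16/21$. Thus $\beta>0.446$, and consequently
\begin{equation}\label{sigma}
0\le\sigma\le1-1.784y,\qquad0\le y\le0.561.
\end{equation}

For each vertex $i$ we have $\frac{k(n-k)}{n(n-1)}w_i=\E(Y\mathbf{1}_{i\in X})\ge-1$. So we may take $h=(n-1)\max(y,r)/p$ in \eqref{ikt1}. By Cauchy--Schwarz, $\E Y_+^2\ge1/\Prob(Y\ge0)\ge1/p$. Therefore \eqref{ikt1} and \eqref{ikt2} yield
\[
1-p\le\max(y,r)+p^2\,\E Y_-^2\le\max(y,r)+ry+2py\sigma+r\sigma^2.
\]
Using $p\le1/4$, $r\le1/3$ and \eqref{sigma}, we obtain
\[
9\le12\max(y,\tfrac13)+4y+6y\sigma+4\sigma^2\le12\max(y,\tfrac13)+4-4.272y+2.03y^2.
\]
The last expression is at most $8$ for $y\le1/3$ and at most $8.98$ for $1/3\le y\le0.561$, a contradiction.
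\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By \eqref{deg}, whp $\delta(H)>0$. It suffices to consider balanced $w$. Let $v$ be a vertex of largest weight, let $\A$ be the set of negative members of $H_v$, and let $\B$ be the set of non-negative members of $H\setminus H_v$. The number of non-negative edges is
\[
N=|H_v|-|\A|+|\B|\ge\delta(H)-|\A|+|\B|.
\]
We may assume that $\A\ne\emptyset$, and must show that $N\ge\delta(H)+cD$. Note that for each $k$-set $e$, the hypergraph $H[[n]\setminus e]$ is random with expected degree $D$, and is independent of the event $e\in H$.

\medskip\noindent\emph{Case 1: $p\le p_0$.}
By \eqref{union}, whp the conclusion of Theorem~\ref{weak} holds in the complement of every edge of $H$. The complement of each $e\in\A$ has positive weight, so it contains at least $\alpha D$ members of $\B$. Thus
\[
|\B|\ge\alpha D,\qquad\dis(\A,\B)\ge\alpha D|\A|.
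\]
If $N\ge2d$, then $N\ge\delta(H)+D/2$ by \eqref{deg}. Otherwise $|\A|\le\varepsilon d$ by Lemma~\ref{dominant}, so Lemma~\ref{expand} forces $|\B|>2|\A|$. Hence $N\ge\delta(H)+|\B|/2\ge\delta(H)+\alpha D/2$.

\medskip\noindent\emph{Case 2: $p_0<p\le1/4$.}
Put $\zeta=p_0\min(\eta/3,1/100)$. For a family $\F$, let $N_w(\F)$ be the number of its non-negative members. Half-spaces through the origin of $\mathbb{R}^n$ have VC-dimension $n$, so their Rademacher average over $s$ points is $O(\sqrt{ns})$ \cite[Chapter 13]{BLM}. By symmetrisation, for fixed $\F$,
\[
\E\sup_w|N_w(H\cap\F)-\rho N_w(\F)|=O(\sqrt{nm})\le\zeta m/2,
\]
since $m\ge Cn$. By \eqref{tal}, with probability at least $1-2\eu^{-\zeta^2m/24}$,
\begin{equation}\label{vc}
|N_w(H\cap\F)-\rho N_w(\F)|\le\zeta m\quad\text{for all }w\in\mathbb{R}^n.
\end{equation}
Whp this holds for $\F=[n]^{(k)}$ and for every star. The choice $w=0$ shows that all degrees are within $\zeta m\le\min(\eta/3,1/100)d$ of $d$.

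By \eqref{union}, whp \eqref{vc} also holds in the complement of every edge of $H$, with $m$ replaced by $D(n-k)/k\le D/p_0$. So the complement of each $e\in\A$ contains at least $(\frac{16}{21}-\frac1{100})D\ge\frac34D$ members of $\B$. If $|\B|\ge1.1|\A|$, then $N\ge\delta(H)+|\B|/11\ge\delta(H)+D/15$.

Suppose that $|\B|<1.1|\A|$. As $\log(nd)\le\log(nD)+k$ and $p>p_0$, Lemma~\ref{spectral} applies with $\theta=1/3$. It gives
\[
\tfrac34D|\A|\le\dis(\A,\B)\le\bigl(|\B|/d+0.62\bigr)D|\A|.
\]
Hence $|\B|\ge0.13d$ and $|\A|\ge d/10$. By \eqref{vc} for the star of $v$, we have $\beta\ge1/20$. Lemma~\ref{stable} and \eqref{vc} now give
\[
N\ge(1+\eta)d-\zeta m\ge(1+2\eta/3)d\ge\delta(H)+\eta D/3.\qedhere
\]
\end{proof}

Theorem~\ref{main} does not identify the constant in the threshold. For $\log n\ll k\ll n$, Wendel's theorem on random points \cite{We} suggests that the transition occurs when the complement of an edge spans about $2n$ edges, that is, at $D=(2+o(1))k$. We have not proved this.

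\begin{thebibliography}{99}
\bibitem{AHS} N. Alon, H. Huang and B. Sudakov, Nonnegative $k$-sums, fractional covers, and probability of small deviations, \emph{J. Combin. Theory Ser. B} 102 (2012).
\bibitem{BBM} J. Balogh, T. Bohman and D. Mubayi, Erd\H{o}s--Ko--Rado in random hypergraphs, \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{Dz} A. D\v{z}avoronok, The Manickam--Mikl\'os--Singhi property in graphs and hypergraphs, arXiv:2605.22708.
\bibitem{FC} L. Fan and Y. Chen, A proof of the Manickam--Mikl\'os--Singhi conjecture, arXiv:2611.41040.
\bibitem{FV} A. Ferber and V. Vu, Packing perfect matchings in random hypergraphs, \emph{Random Structures Algorithms} 52 (2018).
\bibitem{GHO} M. Gauy, H. H\`an and I. Oliveira, Erd\H{o}s--Ko--Rado for random hypergraphs: asymptotics and stability, arXiv:1409.3634.
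\bibitem{HK} A. Hamm and J. Kahn, On Erd\H{o}s--Ko--Rado for random hypergraphs I, arXiv:1412.5085.
\bibitem{HS} H. Huang and B. Sudakov, The minimum number of nonnegative edges in hypergraphs, \emph{Electron. J. Combin.} 21(3) (2014).
\bibitem{IKT} E. Iarovikova, A. Kupavskii and A. Tian, Proof of the MMS conjecture, arXiv:2612.08455.
\bibitem{KR} T. Klein and E. Rio, Concentration around the mean for maxima of empirical processes, \emph{Ann. Probab.} 33 (2005).
\bibitem{KS} S. Kwapie\'n and C. Sch\"utt, Some combinatorial and probabilistic inequalities and their application to Banach space theory, \emph{Studia Math.} 82 (1985).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{MM} N. Manickam and D. Mikl\'os, On the number of nonnegative partial sums of a nonnegative sum, \emph{Colloq. Math. Soc. J\'anos Bolyai} 52 (1987).
\bibitem{MS} N. Manickam and N. M. Singhi, First distribution invariants and EKR theorems, \emph{J. Combin. Theory Ser. A} 48 (1988).
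\bibitem{Men} S. Mendelson, Learning without concentration, \emph{J. ACM} 62 (2015).
\bibitem{Od} A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, \emph{J. Combin. Theory Ser. A} 47 (1988).
\bibitem{P} A. Pokrovskiy, A linear bound on the Manickam--Mikl\'os--Singhi conjecture, \emph{J. Combin. Theory Ser. A} 133 (2015).
\bibitem{Tr} J. A. Tropp, An introduction to matrix concentration inequalities, \emph{Found. Trends Mach. Learn.} 8 (2015).
\bibitem{Ty} M. Tyomkyn, An improved bound for the Manickam--Mikl\'os--Singhi conjecture, \emph{European J. Combin.} 33 (2012).
\bibitem{WL} J. Wen and B. Lv, Counting nonnegative $k$-sums: the Manickam--Mikl\'os--Singhi conjecture and beyond, arXiv:2612.12625.
\bibitem{We} J. G. Wendel, A problem in geometric probability, \emph{Math. Scand.} 11 (1962).
\end{thebibliography}

\end{document}
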